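\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Beyond the Dirac operator]{Non-negative versus positive scalar curvature\\ beyond the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
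We compare the spaces of metrics of positive and of non-negative scalar curvature on a closed manifold. Schick and Wraith showed that, on a spin manifold, those homotopy classes of the first space which the Dirac operator detects survive in the second. We prove that if the fundamental group is infinite, then all homotopy and homology classes survive, and the inclusion becomes a weak homotopy equivalence once certain linearly stable Ricci flat metrics are removed. For an arbitrary fundamental group, we prove that positive scalar curvature metrics joined by a path of non-negative scalar curvature are concordant, and become isotopic after taking the product with a circle. No spin structure and no hypothesis on Ricci flat metrics is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The space of positive scalar curvature metrics on a closed manifold often has a complicated homotopy type, see for instance \cite{Hi}, \cite{BERW}. Our subject is the question whether any of this topology is lost when the scalar curvature is allowed to vanish.

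Throughout, $M$ is a closed connected manifold of dimension $n\ge2$. It need not be orientable or spin. Spaces of metrics carry the $C^\infty$-topology.

\begin{definition}
We write $\cP=\cP(M)$ and $\cN=\cN(M)$ for the spaces of metrics with $\scal>0$ and with $\scal\ge0$, and $\cP^\sharp$ for the union of $\cP$ with the set of Ricci flat metrics.
\end{definition}

Schick and Wraith proved that $\cP^\sharp\hookrightarrow\cN$ is a weak homotopy equivalence. Hence so is $\cP\hookrightarrow\cN$ if $M$ has no Ricci flat metric \cite[Theorem 1.2, Corollary 1.3]{SW}. For a general spin manifold, their main theorem \cite[Theorem 1.7]{SW} says two things. The metrics with a parallel spinor on the universal cover form a union of path-components of $\cN$; this rests on \cite{DWW} and \cite{AKWW}. And every invariant of $\cP$ which factors through the space of metrics with invertible Mishchenko-twisted Dirac operator extends over the other components.

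Later work has carried the spinorial argument over to initial data sets \cite{AG}, \cite{GG}, and has related parallel spinors to the Rosenberg index \cite{To}. Spectral versions of the curvature conditions are studied in \cite{LM} and \cite{AFH}. To our knowledge, nothing has been proved about classes invisible to the Dirac operator, unless Ricci flat metrics without a parallel spinor on the universal cover can be ruled out. Whether such metrics exist is a long-standing problem, open even on spheres.

Our main result does not depend on the solution of that problem.

\begin{theorem}\label{thm:main}
Suppose that $\pi_1(M)$ is infinite. Let $K$ be a finite polyhedron and $A\subset K$ a non-empty subpolyhedron. If a continuous map $A\to\cP$ extends to a map $K\to\cN$, then it extends to a map $K\to\cP$.
\end{theorem}

\begin{corollary}\label{cor:inj}
If $\pi_1(M)$ is infinite, then $\cP\hookrightarrow\cN$ is injective on $\pi_0$, on all homotopy groups at every base point, and on homology with any coefficients.
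\end{corollary}

This applies, for example, to $S^{n-1}\times S^1$, and to the product of any closed manifold with a torus.

We can also say which metrics are responsible for any failure of surjectivity. A closed Ricci flat manifold is \emph{linearly stable} if the operator $\Delta_E=\nabla^*\nabla-2\mathring R$ on symmetric $2$-tensors is non-negative, and \emph{linearly unstable} otherwise. If $g$ is a Ricci flat metric on $M$, then by \cite{CG} the group $\pi_1(M)$ has a maximal finite normal subgroup $F$, and $\tilde M/F$ is the Riemannian product of a Euclidean space and a closed Ricci flat manifold. We call the latter the \emph{compact factor} of $g$.

\begin{definition}
Let $\cS\subset\cN$ be the set of Ricci flat metrics whose compact factor is linearly stable.
\end{definition}

\begin{theorem}\label{thm:equiv}
If $\pi_1(M)$ is infinite, then $\cP\hookrightarrow\cN\setminus\cS$ is a weak homotopy equivalence.
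\end{theorem}

For these manifolds, then, the hypothesis of \cite[Corollary 1.3]{SW} can be weakened to $\cS=\emptyset$. Something has to be removed: the product of a simply-connected Calabi--Yau threefold with a circle admits positive scalar curvature, but by \cite{SW} it also has components of $\cN$ which miss $\cP$.

For finite fundamental groups we do not know whether Theorem \ref{thm:main} holds. We prove the following substitute, which in that case complements the result of \cite{SW}. Recall that $g_0,g_1\in\cP$ are \emph{concordant} if some cylinder $M\times[0,T]$ has a positive scalar curvature metric equal to $g_0+dt^2$ and $g_1+dt^2$ near its two ends.

\begin{theorem}\label{thm:general}
Let $\pi_1(M)$ be arbitrary.
\begin{enumerate}
\item[(a)] Let $(K,A)$ be as in Theorem \ref{thm:main}. If $g\colon A\to\cP(M)$ extends to a map $K\to\cN(M)$, then $g+dt^2\colon A\to\cP(M\times S^1)$ extends to a map $K\to\cP(M\times S^1)$.
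\item[(b)] Two metrics of $\cP(M)$ which lie in the same path-component of $\cN(M)$ are concordant.
\end{enumerate}
\end{theorem}

Part (b) extends the fact that isotopy implies concordance \cite{GL}. It shows that every concordance invariant, whatever its origin, separates path-components of $\cN$.

The proofs use Perelman's $\lambda$-functional in place of the Dirac operator, and rest on two constructions. The first is a flow which stretches a metric along a weighted harmonic map. It never decreases $\lambda$, and it makes the Morse index of a Ricci flat metric outside $\cS$ arbitrarily large, so that families can be pushed off such metrics. The second deals with $\cS$. Over a large Euclidean shell we let the metric on the compact factor travel to positive $\lambda$ and back, and a Hardy inequality shows that the positivity gained outweighs the cost of the journey.

In Section \ref{sec:proofs} we prove Theorem \ref{thm:equiv}, and we reduce Theorem \ref{thm:main} to a local statement, Theorem \ref{thm:local}. That statement is proved in Section \ref{sec:hardy}. Section \ref{sec:appl} contains the proofs of Corollary \ref{cor:inj} and Theorem \ref{thm:general}.

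\section{Proofs of the comparison results}\label{sec:proofs}

We begin with some facts about $\lambda$. For a metric $g$ and a domain $Y$ put
\[
Q_g(w;Y)=\int_Y\bigl(4|dw|^2+\scal_g\,w^2\bigr)\,dV_g .
\]
If $Y$ is a closed connected manifold, or the product of one with a cube, let $\lambda(g)$ be the infimum of $Q_g(w;Y)$ over all $w$ with $\int_Y w^2=1$. No boundary condition is imposed. This is the lowest (Neumann) eigenvalue of $-4\Delta+\scal_g$. It is simple, it is continuous in the $C^2$-topology, and it has a positive normalized eigenfunction $w_g$. We call a metric on a closed manifold \emph{admissible} if it is Ricci flat or has $\lambda>0$.

For a positive function $\varphi$ on an $n$-manifold, the conformal change formula reads
\begin{equation}\label{eq:conf}
\scal_{\varphi^{4/(n-1)}g}=\varphi^{-4/(n-1)}\Bigl(\frac{-4\Delta\varphi+\scal_g\varphi}{\varphi}+\frac4{n-1}\frac{|d\varphi|^2}{\varphi^2}\Bigr).
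\end{equation}

\begin{lemma}\label{lem:reduce}
{\rm(a)} Every compact family in $\cN$ can be deformed into $\cP^\sharp$ by a homotopy which fixes Ricci flat metrics and moves all other metrics into $\cP$ for all positive times.

{\rm(b)} The maps $c_s(g)=(1-s+sw_g)^{4/(n-1)}g$, $s\in[0,1]$, preserve $\cP$ and multiply Ricci flat metrics by constants. If $\lambda(g)>0$, then $c_1(g)\in\cP$.
\end{lemma}

\begin{proof}
The homotopy in (a) is the Ricci flow, see \cite[Lemma 2.1 and the proof of Theorem 1.2]{SW}. Part (b) follows from \eqref{eq:conf}, as in \cite[Section 2]{AFH}.
\end{proof}

\begin{lemma}\label{lem:var}
On a closed connected manifold, $g\mapsto(\lambda(g),w_g)$ is a real analytic map from $C^{2,\alpha}$ metrics to $\R\times C^{2,\alpha}$, and it is continuous in the $C^\infty$-topology. With $e^{-f}=w_g^2$ we have
\begin{equation}\label{eq:first}
d\lambda_g(h)=-\int\langle\Ric+\nabla^2f,h\rangle\,e^{-f}dV .
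\end{equation}
If $g$ is Ricci flat and $\Div h=0$, then
\begin{equation}\label{eq:second}
d^2\lambda_g(h,h)=-\frac1{2\vol(g)}\int\langle\Delta_Eh,h\rangle\,dV .
\end{equation}
The Hessian $d^2\lambda_g$ extends to a bounded form on $H^1$, which depends norm-continuously on $g\in C^{2,\alpha}$.
\end{lemma}

\begin{proof}
The first statement follows from the implicit function theorem and elliptic regularity. The two formulas are those of \cite{Pe} and \cite{CHI}; see also \cite{Ha}, which contains estimates like our last statement.

To prove that statement, differentiate the eigenvalue equation in the direction $h$. This gives $(-4\Delta+\scal-\lambda)\dot w=P_gh$, where $P_gh$ is a sum of $\dot\lambda w$ and contractions of $w\nabla^2h$, $\nabla w\otimes\nabla h$, $\nabla^2w\otimes h$ and $w\,\Ric\otimes h$. So $P_g\colon H^1\to H^{-1}$ is bounded and norm-continuous in $g$. The normalization gives $\int w\dot w=-\frac14\int w^2\tr h$. Hence $h\mapsto\dot f=-2\dot w/w$ is bounded on $H^1$ and norm-continuous in $g$. Now differentiate \eqref{eq:first}, and integrate the terms containing $\nabla^2h$ or $\nabla^2\dot f$ by parts once. The result is the integral of a quadratic expression in $h,\nabla h,\dot f,\nabla\dot f$, with coefficients depending continuously in $C^0$ on $g$.
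\end{proof}

Formula \eqref{eq:second} also holds on the product of a closed Ricci flat manifold with a cube, if $h$ is trace-free, divergence-free and supported in the interior. In that case the first variations of $\scal$ and $dV$ vanish pointwise, so $d^2\lambda(h,h)$ is the second variation of the mean scalar curvature, which is given in \cite[4.60]{Be}. The Neumann version of $\lambda$ is used for a related purpose by Dahl and Kr\"oncke \cite{DK}.

On a Ricci flat manifold, trace and divergence intertwine $\Delta_E$ with $\nabla^*\nabla$. So if $(N,\gamma)$ is closed and Ricci flat, and $\Delta_Eh=-\mu h$ with $\mu>0$, then $h$ is trace-free and divergence-free. The same is true of $\phi h$ on $(N\times\R^q,\gamma+e)$, for any inner product $e$ and any $\phi\in C_c^\infty(\R^q)$. Moreover
\begin{equation}\label{eq:modes}
\int\langle\Delta_E(\phi h),\phi h\rangle=\|h\|_{L^2}^2\int_{\R^q}\bigl(|d\phi|_e^2-\mu\phi^2\bigr)\,dV_e .
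\end{equation}

We need the following form of Ebin's slice theorem \cite{Eb}.

\begin{lemma}\label{lem:gauge}
Let $g_0$ be a metric on a closed manifold. For $g$ near $g_0$ there is a smooth vector field $\xi(g)$, continuous in $g$ and with $\xi(g_0)=0$, such that the diffeomorphism $\psi_g=\exp_{g_0}\xi(g)$ satisfies $\Div_{g_0}((\psi_g)_*g)=0$.
\end{lemma}

\begin{proof}
Let $\mathfrak k$ be the space of Killing fields of $g_0$, and identify vector fields with $1$-forms. For $\xi\in\mathfrak k^\perp$ and $\psi=\exp_{g_0}\xi$ put $\Psi(\xi,g)=\Div_{\psi^*g_0}g$. This map is smooth from $C^{3,\alpha}\times C^{2,\alpha}$ to $C^{1,\alpha}$. Its $\xi$-derivative at $(0,g_0)$ is $\xi\mapsto-\Div_{g_0}\mathcal L_\xi g_0$, which is elliptic and invertible on $\mathfrak k^\perp$. The implicit function theorem gives $\xi(g)$ with $\Psi\in\mathfrak k$. Being a divergence, $\Psi$ satisfies $\int\Psi(\psi^*X)\,dV_{\psi^*g_0}=0$ for all $X\in\mathfrak k$. For $\psi$ near the identity this pairing is non-degenerate on $\mathfrak k$, so $\Psi=0$. Smoothness and $C^\infty$-continuity follow from Schauder estimates for the quasilinear elliptic system $\Psi=0$.
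\end{proof}

By a \emph{family} of Riemannian manifolds we mean a fibre bundle whose structure group is the diffeomorphism group of the fibre, together with fibre metrics which vary continuously in local trivializations. The next lemma is a general position argument of a kind familiar from min-max theory, compare \cite{LS}.

\begin{lemma}\label{lem:push}
Let $(Y_k,g_k)$ be a family over a finite polyhedron $K$, with $\lambda(g_k)\ge0$ for all $k$. The $Y_k$ are closed connected manifolds, or their products with a fixed cube. Let $Z\subset K$ be compact. Suppose that for each $z\in Z$ the form $d^2\lambda_{g_z}$ is positive definite on a space of dimension $\dim K+2$ of smooth tensors supported in the interior of $Y_z$. Then there is a homotopy $g^s_k$, $s\in[0,1]$, with $g^0_k=g_k$, such that
\begin{enumerate}
\item[(i)] $g_k^s=g_k$ near $\partial Y_k$, and for $k$ outside a prescribed neighbourhood of $Z$;
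\item[(ii)] $\lambda(g^s_k)>\lambda(g_k)$ whenever $g_k^s\ne g_k$;
\item[(iii)] $\lambda(g^1_z)>0$ for all $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in Z$, trivialize the family near $z$, and give the space $V$ of the hypothesis an inner product. There are $c,\epsilon>0$ and a neighbourhood $\cU$ of $g_z$ such that, for $g\in\cU$, the function $v\mapsto\lambda(g+v)$ has Hessian at least $2c$ on the $\epsilon$-ball of $V$.

Let $g'$ be any family of metrics on the $Y_k$. Let $U$ be the open set of those $k$ in the trivializing neighbourhood with $g'_k\in\cU$, and let $p(k)\in V$ be the gradient of $v\mapsto\lambda(g'_k+v)$ at $0$. Since $U\times(0,\epsilon]$ is a polyhedron of dimension less than $\dim V$, there is a nowhere zero continuous map $p'\colon U\times(0,\epsilon]\to V$ with $|p'(k,t)-p(k)|<ct/2$. Put $v=p'/|p'|$. Then $\langle p,v\rangle>-ct/2$, and Taylor's formula gives
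\[
\lambda\bigl(g'_k+t\,v(k,t)\bigr)\ge\lambda(g'_k)+ct^2/2 .
\]
The tensor $t\,v(k,t)$ extends continuously by zero to $t=0$. Let $\chi\colon K\to[0,1]$ have compact support in $U$, and set $t=s\epsilon\chi(k)$. This gives a homotopy of $g'$ which satisfies (ii) and strictly increases $\lambda$ where $\chi>0$.

Cover $Z$ by finitely many compact sets $Z_i\subset Z$, each lying in one such trivializing neighbourhood and with $g(Z_i)\subset\cU_i$. Perform the homotopies one after another. At the $i$-th step, with current family $g'$, take $\chi$ positive on the compact set $\{z\in Z_i:\lambda(g'_z)=0\}$ and supported in the prescribed neighbourhood. This is possible because $g'_z=g_z\in\cU_i$ on that set, by (ii).
\end{proof}

If $M$ has no Ricci flat metric, Theorems \ref{thm:main} and \ref{thm:equiv} follow from Lemma \ref{lem:reduce}(a). So \emph{for the rest of this section we assume that $\pi_1(M)$ is infinite and that $M$ has a Ricci flat metric}.

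For any such metric, $\tilde M$ is the Riemannian product of a compact manifold and $\R^q$, $q\ge1$, and $\pi_1(M)$ acts by product isometries \cite{CG}. The action on $\R^q$ has finite kernel $F$ and crystallographic image $\Gamma$. A crystallographic group has no non-trivial finite normal subgroup, so $F$ is the maximal finite normal subgroup of $\pi_1(M)$. In particular $F$ and $\Gamma=\pi_1(M)/F$ do not depend on the metric.

Put $\hat M=\tilde M/F$. Fix one crystallographic action of $\Gamma$ on Euclidean space $(\R^q,e_0)$, and choose the origin so that some ball $B$ around it is disjoint from its translates.

\begin{definition}
A metric $g$ on $M$ is \emph{split} if there is a $\Gamma$-equivariant map $u\colon\hat M\to\R^q$ with $\nabla^gdu=0$.
\end{definition}

By Bieberbach's theorem, any two crystallographic actions of $\Gamma$ are affinely conjugate. Hence every Ricci flat metric is split.

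If $g$ is split, equivariance shows that $u$ is proper and that the parallel form $du$ is surjective. Thus $(\hat M,g)=(N\times\R^q,\gamma+e)$, where $u$ is the projection, $N=u^{-1}(0)$ is closed and connected, and $e$ is a $\Gamma$-invariant inner product. We write $g=\gamma+e$. Replacing $e$ by another invariant inner product gives another split metric on $M$. The function $w_\gamma$ is invariant under isometries and so descends to $M$. Therefore $\lambda(g)=\lambda(\gamma)$, and $w_g$ is a multiple of $w_\gamma$. (A point counts as a linearly stable Ricci flat manifold.)

The equivariant maps $\hat M\to\R^q$ form an affine space, modelled on the sections of a flat Euclidean bundle over $M$. For an arbitrary metric $g$, minimizing $\int_M|du|^2w_g^2\,dV$ gives an equivariant solution of
\begin{equation}\label{eq:harm}
\Div_g(w_g^2\nabla u)=0 .
\end{equation}
It is unique up to a parallel section. We fix a closed affine complement to the parallel sections, using the $L^2$-product of a reference metric, and let $u_g$ be the solution in it. By Schauder theory, $g\mapsto u_g$ is smooth from $C^{2,\alpha}$ to $C^{3,\alpha}$ and continuous in the $C^\infty$-topology.

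If $g$ is split, its projection solves \eqref{eq:harm}, so we may take $u=u_g$. A continuous family of split metrics $g_k$ therefore determines a family $(N_k,\gamma_k)$, inner products $e_k$, and isometries $N_k\times\R^q\to\hat M$, all continuous in $k$.

\begin{proposition}\label{prop:flow}
The equation $\partial_tg=u_g^*e_0$ defines a continuous local flow $\Phi_t$ on the space of smooth metrics, along which $\lambda$ is non-decreasing. On split metrics it exists for all $t\ge0$, and $\Phi_t(\gamma+e)=\gamma+(e+te_0)$.
\end{proposition}

\begin{proof}
The right hand side is a smooth vector field on the space of $C^{2,\alpha}$ metrics, so it has a smooth local flow $\Phi_t$ there. To see that no regularity is lost we argue as Ebin and Marsden \cite{EM} do. The vector field, and hence $\Phi_t$, commutes with pull-back by smooth diffeomorphisms isotopic to the identity. Let $\varphi_y$, with $y$ near $0\in\R^n$, be a smooth family of such diffeomorphisms which act by translation by $y$ in a coordinate ball. If $g$ is smooth, then $y\mapsto\varphi_y^*\Phi_t(g)=\Phi_t(\varphi_y^*g)$ is smooth with values in $C^{2,\alpha}$. By the chain rule its derivatives are continuous in $(t,g)$. On the ball, these derivatives at $y=0$ are the partial derivatives of $\Phi_t(g)$. So $\Phi_t(g)$ is smooth, and continuous in $(t,g)$ for the $C^\infty$-topology.

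For $u=u_g$ the weighted Bochner formula is
\[
\tfrac12e^{f}\Div\bigl(e^{-f}\nabla|du|^2\bigr)=|\nabla du|^2+\langle\Ric+\nabla^2f,u^*e_0\rangle .
\]
All its terms descend to $M$. Integrating and using \eqref{eq:first}, we obtain
\[
d\lambda_g(u^*e_0)=\int_M|\nabla du|^2e^{-f}dV\ge0 .
\]
The last assertion holds because the map $u$ of a split metric solves \eqref{eq:harm} for every choice of $e$.
\end{proof}

\begin{proposition}\label{prop:unstable}
Let $(K,A)$ be a finite polyhedral pair. Let $g_k$, $k\in K$, be a continuous family of admissible metrics outside $\cS$, with $\lambda(g_k)>0$ for $k\in A$. Then $g$ is homotopic relative to $A$, through such families, to a family with $\lambda>0$ everywhere.
\end{proposition}

\begin{proof}
The set $Z=\{k:\lambda(g_k)=0\}$ is compact and disjoint from $A$. For $z\in Z$ we have $g_z=\gamma_z+e_z$, with $\gamma_z$ Ricci flat and linearly unstable. By compactness there is $\mu_0>0$ such that $\Delta_E$ has an eigenvalue at most $-\mu_0$ on every $(N_z,\gamma_z)$.

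Fix a subspace of $C_c^\infty(B)$ of dimension $\dim K+2$. Choose $T$ so large that its non-zero elements satisfy $\int|d\phi|_{e_0}^2<T\mu_0\int\phi^2$. The set $N_z\times B$ embeds in $M$. By \eqref{eq:second} and \eqref{eq:modes}, the Hessian of $\lambda$ at $\Phi_T(g_z)=\gamma_z+(e_z+Te_0)$ is positive definite on a space of dimension $\dim K+2$.

The flow starting at $g_k$ exists up to time $T$ for all $k$ in a neighbourhood of $Z$, which we take disjoint from $A$. Let $\chi\colon K\to[0,1]$ be supported there and equal to $1$ on $Z$. Perform the homotopy $\Phi_{sT\chi(k)}(g_k)$, $s\in[0,1]$, and then apply Lemma \ref{lem:push}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Let $g\colon(D^j,S^{j-1})\to(\cN\setminus\cS,\cP)$, $j\ge0$. We must deform $g$ into $\cP$ as a map of pairs. By Lemma \ref{lem:reduce}(a) we may assume that $g$ has values in $\cP^\sharp\setminus\cS$. Let $g^s$ be the homotopy of Proposition \ref{prop:unstable}. The set $\cS$ is invariant under scaling. So by Lemma \ref{lem:reduce}(b), $c_s\circ g$ followed by $c_1\circ g^s$ is a homotopy of pairs in $(\cP^\sharp\setminus\cS,\cP)$, and it ends in $\cP$.
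\end{proof}

We turn to the metrics in $\cS$. The first step is to make a family split near them.

\begin{lemma}\label{lem:split}
Each $g_0\in\cS$ has an open neighbourhood $\cU$ in the space of all metrics, with a homotopy $H_s\colon\cU\to\{\text{metrics}\}$, $s\in[0,1]$, such that $H_0(g)=g$, the metric $H_1(g)$ is split, $\lambda(H_s(g))\ge\lambda(g)$, and $H_s(g)=g$ whenever $g$ is split.
\end{lemma}

\begin{proof}
Write $g_0=\gamma+e$. The Ricci flat manifold $N$ has finite fundamental group, so by Bochner's theorem it has no non-zero harmonic $1$-forms or Killing fields. Its isometry group is therefore finite. The translations in $\Gamma$ which act trivially on $N$ form a normal subgroup of finite index, and give a finite normal cover $\bar M=N\times T^q$ of $M$.

A symmetric $2$-tensor $h$ on $\bar M$ has an $N$-part, a mixed part and a $T^q$-part. Let $h^0$ be the average of the $N$-part over $T^q$ plus the average of the $T^q$-part over $\bar M$. Put $h^1=h-h^0$. This decomposition commutes with deck transformations, so it descends to $M$. If $h$ is $g_0$-divergence-free, then averaging over $T^q$ shows that $h^0$, and hence $h^1$, is too. We claim that
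\begin{equation}\label{eq:coercive}
\int\langle\Delta_Eh^1,h^1\rangle\ge c\|h^1\|_{H^1}^2
\end{equation}
for some $c>0$. The operator $\Delta_E$ preserves the three parts. On $N$-parts with zero average it is bounded below by the first positive eigenvalue of $T^q$, since $\gamma$ is linearly stable. On the other two parts it equals $\nabla^*\nabla$. There are no parallel mixed tensors, and the parallel $T^q$-parts have been removed. This gives a positive lower bound in $L^2$, and \eqref{eq:coercive} follows because $\mathring R$ is bounded.

For $g$ near $g_0$, Lemma \ref{lem:gauge} gives $g=\psi_g^*(g_0+h)$ with $h$ small and divergence-free. Define
\[
H_s(g)=\psi_g^*\bigl(g_0+h^0+(1-s)h^1\bigr).
\]
The metric $g_0+h^0$ is split, and so is $H_1(g)$, because $\psi_g$ is isotopic to the identity. For $g_0+h^0$, both $f$ and $\Ric+\nabla^2f$ are pulled back from $N$. Thus $d\lambda_{g_0+h^0}(h^1)=0$ by \eqref{eq:first}. If $\cU$ is small, then Lemma \ref{lem:var} and \eqref{eq:coercive} show that $t\mapsto\lambda(g_0+h^0+th^1)$ is concave on $[0,1]$. It is therefore non-increasing, and $\lambda(H_s(g))\ge\lambda(g)$.

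Finally let $g$, and hence $g'=g_0+h$, be split. We show that $h^1=0$. On $\bar M$ there is a $q$-dimensional space of $g'$-parallel vector fields. Write such a field as $X=X_0+X_1$, where $X_0$ is a constant field on $T^q$ and $X_1$ is $L^2(g_0)$-orthogonal to the constant fields. The constant fields are exactly the Killing fields of $g_0$. Since $\mathcal L_{X_0}$ commutes with $\Div_{g_0}$,
\[
0=\Div_{g_0}\mathcal L_Xg'=\Div_{g_0}\mathcal L_{X_1}g' .
\]
Hence $\int\langle\mathcal L_{X_1}g_0+\mathcal L_{X_1}h,\mathcal L_{X_1}g_0\rangle=0$. Korn's inequality $\|X_1\|_{H^1}\le C\|\mathcal L_{X_1}g_0\|_{L^2}$ now gives $X_1=0$, provided $h$ is small in $C^1$. So all constant fields $\partial_a$ are $g'$-parallel. It follows that $h$ is $T^q$-invariant, that its $T^q$-part is constant, and that the $1$-forms $h(\partial_a,\cdot)|_N$ are closed. These forms are also coclosed, since $\Div h=0$, so they vanish. Thus $h=h^0$.
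\end{proof}

The second step is the following theorem, which we prove in Section \ref{sec:hardy}. Here $B_r\subset\R^q$ is the closed ball of radius $r$ about the origin.

\begin{theorem}\label{thm:local}
Let $q\ge1$, and let $(N_k,\gamma_k)$ be a family of closed connected manifolds with admissible metrics over a finite polyhedron $W$. Let $Z_{\rm st}$ be the compact set of those $k$ for which $\gamma_k$ is Ricci flat and linearly stable, and let $O$ be an open neighbourhood of $Z_{\rm st}$. Suppose that no component of $W$ is contained in $Z_{\rm st}$. Then there are $L>0$ and a continuous family of metrics $G_k$ on $N_k\times\R^q$ such that
\begin{enumerate}
\item[(i)] $G_k=\gamma_k+e_0$ outside $N_k\times B_{2L}$, and everywhere if $k\notin O$;
\item[(ii)] for each $k$, either $Q_{G_k}(w;N_k\times B_{2L})>0$ for all smooth $w>0$, or else $k\notin Z_{\rm st}$ and $G_k=\gamma_k+e_0$.
\end{enumerate}
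\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:local}]
Components of $K$ which miss $A$ can be sent to a point of $\cP$, so we may assume that $K$ is connected. By the homotopy extension property we may change the given map on $A$ by a homotopy in $\cP$. Using Lemma \ref{lem:reduce}(a), we thus start with a map $g\colon(K,A)\to(\cP^\sharp,\cP)$. It suffices to find a family with $\lambda>0$ everywhere which agrees with $g$ on $A$, since we can then apply $c_1$.

Cover $Z_{\rm st}=g^{-1}(\cS)$ by finitely many compact subsets $Z_i$, with $g(Z_i)$ inside a set $\cU_i$ as in Lemma \ref{lem:split}. For each $i$ in turn, replace the current family $g_k$ by $H^i_{\chi_i(k)}(g_k)$, where $\chi_i$ equals $1$ near $Z_i$ and is supported in $g^{-1}(\cU_i)\setminus A$. No step decreases $\lambda$ or moves a split metric. In particular, the Ricci flat members of the family do not move. The resulting family is admissible, is unchanged on $A$, has the same set $Z_{\rm st}$, and is split on a compact polyhedral neighbourhood $W\subset K\setminus A$ of $Z_{\rm st}$.

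Write $g_k=\gamma_k+e_k$ for $k\in W$. A component of $W$ contained in $Z_{\rm st}$ would be open and closed in $K$ and would miss $A$, which is impossible. So Theorem \ref{thm:local} applies. We take $O$ with closure in the interior of $W$, and obtain $L$ and $G_k$.

Let $\chi\colon K\to[0,1]$ equal $1$ on $\bar O$ and have support in the interior of $W$. Replace $e_k$ by $(1-\chi(k))e_k+\chi(k)T^2e_0$. This does not change $\gamma_k$ or $\lambda$. For large $T$ the ball $B$ has $T^2e_0$-radius greater than $3L$. Hence, for $k\in\bar O$, the product $(N_k\times B_{3L},\gamma_k+e_0)$ embeds isometrically in $(M,g_k)$, continuously in $k$. On its image, replace the metric by $G_k$. By (i) this gives a continuous family $g'_k$ over $K$, equal to $g_k$ on $A$.

Up to a null set, the complement of $N_k\times B_{2L}$ in $M$ is a Riemannian product of $N_k$ with a Euclidean domain. As $\lambda(\gamma_k)\ge0$, the form $Q$ is non-negative there. So in the first case of (ii) we get $\lambda(g'_k)=Q_{g'_k}(w_{g'_k};M)>0$. In the second case, and for $k\notin O$, the metric $g'_k$ is admissible and lies outside $\cS$. Proposition \ref{prop:unstable} now gives the required family.
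\end{proof}

\section{Paths of Metrics and Hardy Inequalities}\label{sec:hardy}

In this section we prove Theorem \ref{thm:local}. We shall let the metric on $N$ vary with the radius in $\R^q$. Metrics of this shape, leading from a Ricci flat metric towards positive scalar curvature, were considered by Hertog, Horowitz and Maeda \cite{HHM}. Collars built from paths of spectrally positive metrics appear in \cite{MS} and \cite{LM}. Our paths may stay in $\{\lambda=0\}$ for a long time, and we need them in families.

The first difficulty is that a continuous path in $\{\lambda\ge0\}$ need not have finite length. We overcome it by a finite dimensional analytic reduction in the manner of Simon \cite{Si}. The \emph{length} of a path of metrics on $N$ is $\int\max_N|\dot\gamma|_\gamma\,dt$.

\begin{lemma}\label{lem:link}
Every admissible metric $\gamma_0$ on a closed connected manifold has a neighbourhood $\cU$ and a constant $\ell$ with the following property. For each $\gamma\in\cU$ with $\lambda(\gamma)\ge0$ and each $\eta>0$, there is a smooth path from $\gamma$ to $\gamma_0$, of length at most $\ell$, along which $\lambda>-\eta$.
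\end{lemma}

\begin{proof}
If $\lambda(\gamma_0)>0$, use straight segments. So let $\gamma_0$ be Ricci flat. In the notation of Lemma \ref{lem:gauge}, the path $(\exp t\xi(\gamma))_*\gamma$, $t\in[0,1]$, is short and has constant $\lambda$. We may therefore assume that $\gamma-\gamma_0$ is divergence-free.

Split the divergence-free $C^{2,\alpha}$ tensors $L^2$-orthogonally as $V\oplus V'$, where the finite dimensional space $V$ is spanned by the divergence-free eigentensors of $\Delta_E$ with eigenvalue at most $0$. By \eqref{eq:first}, $d\lambda_{\gamma_0+h}=\langle E(h),\cdot\rangle_{L^2(\gamma_0)}$ for an analytic map $E\colon C^{2,\alpha}\to C^{0,\alpha}$ defined near $0$. Let $p$ be the $L^2$-projection onto the divergence-free tensors orthogonal to $V$; it is bounded on $C^{0,\alpha}$. By \eqref{eq:second}, the derivative of $pE$ at $0$ along $V'$ is a non-zero multiple of $\Delta_E$, and so is an isomorphism from $V'$ to $p(C^{0,\alpha})$. The implicit function theorem gives an analytic map $\sigma$ from a neighbourhood of $0\in V$ to $V'$, with $\sigma(0)=0$ and $pE(v+\sigma(v))=0$.

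Since $\Delta_E$ is $H^1$-coercive on $V'$, Lemma \ref{lem:var} shows that $\lambda(\gamma_0+v+v')$ is concave in $v'$ for small $v,v'$. It has a critical point at $v'=\sigma(v)$. Hence $\lambda\ge0$ on the segment from $\gamma=\gamma_0+v+v'$ to $\gamma_0+v+\sigma(v)$. In particular, for a fixed small $r$, the point $v$ lies in the compact semianalytic set
\[
\Sigma=\{v\in V:|v|\le r,\ \lambda(\gamma_0+v+\sigma(v))\ge0\}.
\]
Such a set has finitely many components, and two points of one component are joined within it by a curve of uniformly bounded length \cite[Section 2 and Theorem 6.10]{BM}. If $\cU$ is small, $v$ lies in the component of $0$.

We have thus joined $\gamma$ to $\gamma_0$ by a continuous path of $C^{2,\alpha}$ metrics with $\lambda\ge0$ and uniformly bounded length. Replace it by a fine inscribed polygon, and move the interior vertices slightly in $C^2$ to make them smooth. The length remains uniformly bounded, and $\lambda>-\eta$ because $\lambda$ is $C^2$-continuous. Finally reparametrize the polygon so that it is constant near each vertex.
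\end{proof}

Now let $(N_k,\gamma_k)_{k\in W}$ be as in Theorem \ref{thm:local}, and put $m=\dim W+1$. Fix $\epsilon>0$ and points $t_1,\dots,t_m$ such that the intervals $I_i=[t_i-2\epsilon,t_i+2\epsilon]$ are disjoint and lie in $(0,1)$.

\begin{lemma}\label{lem:loops}
There are $C,\lambda_0>0$ with the following property. For every $\eta>0$ there are a partition of unity $\chi_1,\dots,\chi_m$ on $W$ and smooth paths $\gamma_{k,\sigma}(t)$, $t\in[0,1]$, of metrics on $N_k$, depending continuously on $(k,\sigma)\in W\times[0,1]$, such that
\begin{enumerate}
\item[(i)] $\gamma_{k,\sigma}(t)=\gamma_k$ if $\sigma=0$ or $t\notin\bigcup I_i$;
\item[(ii)] $|\partial_t\gamma_{k,\sigma}|^2\le4C$ and $\lambda(\gamma_{k,\sigma}(t))\ge-\eta$;
\item[(iii)] $\lambda(\gamma_{k,1}(t))\ge\lambda_0$ if $\chi_i(k)>0$ and $|t-t_i|\le\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each component of $W$ contains a point $k_*\notin Z_{\rm st}$. Either $\lambda(\gamma_{k_*})>0$, or $\gamma_{k_*}$ is Ricci flat and linearly unstable. In the second case, by \eqref{eq:second}, a short segment with $\lambda\ge0$ joins it to a metric with $\lambda>0$. Cover $W$ by finitely many connected open sets over which the family is trivial and lies in a neighbourhood as in Lemma \ref{lem:link}. Chaining paths together, we find $\ell,\lambda_0>0$ such that, for every $k$ and $\eta$, there is a smooth path $c$ of metrics on $N_k$, parametrized by $[0,1]$, with
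\begin{equation}\label{eq:path}
c(0)=\gamma_k,\qquad|\dot c|_c<\ell,\qquad\lambda(c)>-\eta,\qquad\lambda(c(1))>\lambda_0 .
\end{equation}

Fix $\eta$. In a local trivialization, the path $c+\gamma_{k'}-\gamma_k$ satisfies \eqref{eq:path} at every $k'$ near $k$. This defines an open cover of $W$. Take a triangulation whose stars refine the cover. Let $U_i$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $(i-1)$-simplices. This union is disjoint, so over $U_i$ we have a continuous family of paths $c^i_k$ satisfying \eqref{eq:path}. The sets $U_1,\dots,U_m$ cover $W$.

Choose $\chi_i$ with compact support in $U_i$. Choose $\zeta_i\colon W\to[0,1]$ with compact support in $U_i$ and equal to $1$ on the support of $\chi_i$. Let $\theta_i\colon[0,1]\to[0,1]$ be a smooth function, independent of $\eta$, which is supported in the interior of $I_i$ and equals $1$ for $|t-t_i|\le\epsilon$. Put
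\[
\gamma_{k,\sigma}(t)=c^i_k\bigl(\sigma\,\zeta_i(k)\,\theta_i(t)\bigr)\qquad\text{for }k\in U_i,\ t\in I_i,
\]
and $\gamma_{k,\sigma}(t)=\gamma_k$ otherwise. Then (i)--(iii) hold with $4C=\ell^2\max_{i,t}\dot\theta_i(t)^2$.
\end{proof}

The next proposition tells us how to spread such a path over a Euclidean shell. The relevant inequality is linear in a weight which encodes the parametrization, and this lets us interpolate between parametrizations. Let $\Delta^m$ be the standard simplex, with coordinates $\beta=(\beta_0,\dots,\beta_m)$.

\begin{proposition}\label{prop:shell}
Let $q\ge1$, $C,\lambda_0>0$, $\epsilon\in(0,1)$ and $t_1,\dots,t_m\in[0,1]$. There are a constant $b$ and increasing diffeomorphisms $r_\beta\colon[0,1]\to[1,2]$, depending continuously on $\beta\in\Delta^m$, such that the following holds for all $L$ above a bound depending only on these data.

Let $\gamma(t)$, $t\in[0,1]$, be a smooth path of metrics on a closed connected manifold $N$, constant near the ends, with $|\dot\gamma|^2\le4C$ and $\lambda(\gamma(t))\ge-(bL)^{-2}$. Suppose that $\lambda(\gamma(t))\ge\lambda_0$ whenever $|t-t_i|\le\epsilon$ for some $i\ge1$ with $\beta_i>0$. Then the metric
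\[
G=\gamma\bigl(r_\beta^{-1}(|x|/L)\bigr)+e_0\qquad\text{on }\Omega=N\times\{L\le|x|\le2L\}
\]
satisfies, for every smooth $w$,
\begin{equation}\label{eq:shell}
Q_G(w;\Omega)\ge\frac1{(bL)^2}\int_\Omega w^2-\frac{4b\beta_0}L\int_{N\times\partial B_L}w^2 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $a>0$ with $4a^2\epsilon^2-4a\ge C+2$. Put $t_0=-1$, and
\[
\rho_i(t)=e^{-a(t-t_i)^2},\qquad\rho=\sum_{i=0}^m\beta_i\rho_i .
\]
Define $r=r_\beta$ by
\[
r(0)=1,\qquad\dot r=\kappa\,r^{q-1}/\rho,\qquad\kappa=\int_1^2r^{1-q}dr\Big/\int_0^1\rho^{-1}dt .
\]
Then $r(1)=2$. Choose $b$ such that $\kappa$ and $\dot r$ lie in $[b^{-1},b]$ for all $\beta$. Let $L^2b^{-2}\lambda_0\ge4a+C+1$.

Write $s=|x|$, let a prime denote $\partial_s$, and put $H=\frac12\tr_\gamma\gamma'$. The Gauss and Riccati equations for the level sets of $s$ give
\[
\scal_G=\scal_\gamma-2H'-2\tfrac{q-1}sH-H^2-\tfrac14|\gamma'|^2 .
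\]
Let $J=dV_\gamma/dV_{\gamma(0)}$, so that $J'=HJ$, and put $v=J^{1/2}w$. Then
\[
4J(w')^2=4(v')^2-2H(v^2)'+H^2v^2 .
\]
Integrate the middle term by parts against $s^{q-1}ds$. There are no boundary terms, since $H=0$ near the ends, and all terms of $Q_G$ containing $H$ cancel. Discard the derivatives along $S^{q-1}$, and apply the definition of $\lambda$ on each copy of $N$. This gives
\[
Q_G(w;\Omega)\ge\int_{N\times S^{q-1}}\int_L^{2L}\Bigl(4(v')^2+\bigl(\lambda(\gamma)-\tfrac14|\gamma'|^2\bigr)v^2\Bigr)s^{q-1}ds ,
\]
where $N$ carries the measure $dV_{\gamma(0)}$, and $S^0$ consists of two points. Substitute $s=Lr(t)$. Since
\begin{equation}\label{eq:measure}
(L\dot r)^{-2}s^{q-1}ds=\kappa^{-1}L^{q-2}\rho\,dt ,
\end{equation}
we obtain, with $U(t)=L^2\dot r^2\lambda(\gamma(t))-C$,
\begin{equation}\label{eq:onedim}
Q_G(w;\Omega)\ge\kappa^{-1}L^{q-2}\int_{N\times S^{q-1}}\int_0^1(4\dot v^2+Uv^2)\rho\,dt .
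\end{equation}

Fix $i$ with $\beta_i>0$, and put $y=t-t_i$. Expanding $\int_0^1(\dot v-ayv)^2\rho_i\,dt\ge0$ and integrating by parts yields the Hardy inequality
\[
\int_0^1\dot v^2\rho_i\,dt\ge\int_0^1(a^2y^2-a)v^2\rho_i\,dt+a\bigl[y\rho_iv^2\bigr]_0^1 .
\]
The last term is non-negative if $i\ge1$. If $i=0$ it is at least $-ae^{-a}v(0)^2\ge-v(0)^2$.

We claim that $4(a^2y^2-a)+U\ge1$ on $[0,1]$. Where $|y|\ge\epsilon$, this follows from $U\ge-C-1$ and the choice of $a$. Where $|y|<\epsilon$, we have $i\ge1$ and hence $U\ge4a+1$. This proves the claim. Multiplying by $\beta_i$ and summing over $i$, we find
\[
\int_0^1(4\dot v^2+Uv^2)\rho\,dt\ge\int_0^1v^2\rho\,dt-4\beta_0v(0)^2 .
\]
Insert this in \eqref{eq:onedim}. By \eqref{eq:measure}, and because $v=w$ on $N\times\partial B_L$, we get \eqref{eq:shell}.
\end{proof}

While the paths of Lemma \ref{lem:loops} are growing, they have not yet reached positive $\lambda$, and we must use $\beta_0=1$. We will let them grow only away from $Z_{\rm st}$. There the negative term in \eqref{eq:shell} can be absorbed by small perturbations inside the shell.

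\begin{proof}[Proof of Theorem \ref{thm:local}]
Choose a continuous function $\tau\colon W\to[0,3]$ which vanishes outside $O$ and equals $3$ near $Z_{\rm st}$. The closure $W'$ of $\{\tau<3\}$ is compact and disjoint from $Z_{\rm st}$.

\emph{Step 1: the inner ball.} On the compact set $Z=\{k\in W':\lambda(\gamma_k)=0\}$, the lowest eigenvalue of $\Delta_E$ is bounded above by a negative constant. By \eqref{eq:modes}, Lemma \ref{lem:push} therefore applies to $Z$ and the family $(Y_k,\gamma_k+e_0)$, where $Y_k=N_k\times[0,R]^q$ and $R$ is large. We obtain metrics $g^s_k$ on $Y_k$, for $(k,s)\in W\times[0,1]$, which are products near the boundary. Each of them is either the product metric or has $\lambda>0$, and $\lambda(g^1_k)>0$ for all $k\in W'$.

Tile $\R^q$ by translates of $[0,R]^q$. Define a metric $G^{\rm in}_{k,s}$ on $N_k\times B_L$ by using $g^s_k$ over every cube contained in $B_L$, and $\gamma_k+e_0$ elsewhere. Splitting the integral into these pieces shows that $Q\ge0$ for this metric. It also shows that $Q(w)>0$ for $w>0$, unless the metric is the product.

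We claim that there is $\delta>0$, independent of $L$, such that for large $L$
\begin{equation}\label{eq:inner}
Q_{G^{\rm in}_{k,1}}(w;N_k\times B_L)\ge\delta\int_{N_k\times\partial B_L}w^2\qquad\text{for all }k\in W'.
\end{equation}
On $W'$, the numbers $\lambda(g^1_k)$ have a positive lower bound, the scalar curvatures are bounded, and the $g^1_k$ are uniformly equivalent to the product metrics. Hence $Q_{g^1_k}(w;Y_k)\ge\delta_1\int_{Y_k}(w^2+|dw|^2)$ for some $\delta_1\in(0,4)$, where the right side refers to the product metric. Over the part of $B_L$ outside the cubes we have $Q\ge4\int|d_xw|^2$, with $d_x$ the derivative along $\R^q$. The cubes cover $B_{L-D}$, where $D=R\sqrt q$. So the left side of \eqref{eq:inner} is at least
\[
\delta_1\Bigl(\int_{N_k\times B_{L-D}}w^2+\int_{N_k\times B_L}|d_xw|^2\Bigr).
\]
Along each ray,
\[
w(L)^2\le2\int_{L-D-1}^{L-D}w^2\,dr+2(D+1)\int_{L-D-1}^L(\partial_rw)^2\,dr .
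\]
If $L\ge2(D+1)$, then $L^{q-1}\le(2r)^{q-1}$ on this range. Integrating over $N_k\times S^{q-1}$ proves \eqref{eq:inner}.

\emph{Step 2: the shell.} Take $C,\lambda_0$ from Lemma \ref{lem:loops}, and then $b$ and $r_\beta$ from Proposition \ref{prop:shell}. Fix $L$ so large that this proposition and \eqref{eq:inner} apply and $4b/L\le\delta$. Then take $\gamma_{k,\sigma}$ and $\chi_i$ from Lemma \ref{lem:loops}, with $\eta=(bL)^{-2}$. Define continuous functions $s,\sigma,\nu$ of $k$ by
\[
(s,\sigma,\nu)=\begin{cases}(\tau,0,0)&\text{if }0\le\tau\le1,\\(1,\tau-1,0)&\text{if }1\le\tau\le2,\\(1,1,\tau-2)&\text{if }2\le\tau\le3,\end{cases}
\]
and put $\beta=(1-\nu,\nu\chi_1,\dots,\nu\chi_m)$. Set
\[
G_k=\begin{cases}G^{\rm in}_{k,s}&\text{for }|x|\le L,\\ \gamma_{k,\sigma}\bigl(r_\beta^{-1}(|x|/L)\bigr)+e_0&\text{for }L\le|x|\le2L,\\ \gamma_k+e_0&\text{for }|x|\ge2L.\end{cases}
\]
The three pieces equal $\gamma_k+e_0$ near $|x|=L$ and $|x|=2L$. So $G_k$ is a continuous family of smooth metrics, and it satisfies (i).

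It remains to check (ii). If $\tau(k)\le1$, then $k\notin Z_{\rm st}$ and the shell carries the product metric, so (ii) follows from Step 1. If $\tau(k)\ge1$, Proposition \ref{prop:shell} applies to the shell, because $\beta_i>0$ with $i\ge1$ forces $\sigma=1$ and $\chi_i(k)>0$. For $1\le\tau(k)<3$ we have $k\in W'$ and $s=1$, so \eqref{eq:inner} absorbs the negative term of \eqref{eq:shell}. For $\tau(k)=3$ that term is absent, and $Q\ge0$ on the inner ball. In both cases
\[
Q_{G_k}(w;N_k\times B_{2L})\ge(bL)^{-2}\int_\Omega w^2>0
\]
for every $w>0$.
\end{proof}

\section{Applications to Homotopy and Concordance}\label{sec:appl}

We now derive the remaining statements of the introduction.

\begin{proof}[Proof of Corollary \ref{cor:inj}]
For $\pi_j$, $j\ge0$, apply Theorem \ref{thm:main} to $(D^{j+1},S^j)$. If a singular cycle in $\cP$ bounds in $\cN$, then the cycle and the bounding chain are carried by a map $(K,A)\to(\cN,\cP)$ from a finite polyhedral pair. The extension $K\to\cP$ shows that the cycle bounds in $\cP$.
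\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For (a), apply Theorem \ref{thm:main} to $M\times S^1$ and the family $g+dt^2$.

For (b), let $g_0,g_1\in\cP$ be joined in $\cN$. By Lemma \ref{lem:reduce}(a) they are joined in $\cP^\sharp$. Cover such a path by finitely many neighbourhoods from Lemma \ref{lem:link}. We obtain a constant $C$ such that, for every $\eta>0$, there is a smooth path $\gamma(t)$ with $|\dot\gamma|^2\le4C$ and $\lambda\ge-\eta$, equal to $g_0$ on $[0,\frac13]$ and to $g_1$ near $1$.

Apply Proposition \ref{prop:shell} with $q=m=1$, $t_1=\epsilon=\frac16$, $\lambda_0=\lambda(g_0)$ and $\beta=(0,1)$, using the path for $\eta=(bL)^{-2}$. Take the component $M\times[L,2L]$ of $\Omega$, and attach the half-cylinders over $g_0$ and $g_1$. This gives a metric $G$ on $M\times\R$ and a constant $c>0$ with $Q_G(w;M\times\R)\ge c\int w^2$ for all $w\in H^1$. Since $\scal_G$ is bounded, the operator $P=-4\Delta_G+\scal_G$ is coercive on $H^1$.

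Choose a smooth compactly supported function $\theta\ge0$ with $\scal_G+\theta>0$, and solve $P\zeta=\theta$ in $H^1$. Testing with the negative part of $\zeta$ shows that $\zeta\ge0$. By interior elliptic estimates, $\zeta$ is smooth and tends to zero in $C^2$ along both ends.

Let $\chi\colon\R\to[0,1]$ equal $1$ on $[-T,T]$ and vanish outside $[-T-1,T+1]$, with $C^2$-norm bounded independently of $T$. Put $\varphi=1+\chi\zeta$. On $M\times[-T,T]$ we have $P\varphi=\scal_G+\theta>0$. Elsewhere, for large $T$, the function $P\varphi$ is uniformly close to the scalar curvature of $g_0$ or $g_1$, and so is positive. By \eqref{eq:conf} in dimension $n+1$, the metric $\varphi^{4/n}G$ has positive scalar curvature. It equals $g_0+dt^2$ and $g_1+dt^2$ on the two ends, so it is a concordance.
\end{proof}

\end{document}
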